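\documentclass[12pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\providecommand{\keywords}[1]{\textbf{\textit{Keywords:}} #1}
\providecommand{\subjclass}[1]{\textbf{\textit{2020 Mathematics Subject Classification:}} #1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\begin{document}
\title{Beurling densities and frame bounds on unions of small cubes: a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be a positive Borel measure on $\R^d$ and let $\Omega_\epsilon$ be the union of the cubes of side $\epsilon$ centered at $N$ given points. Gabardo and Lai proved that the inequalities
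$$
A\,\|f\|_2^2\le\int_{\R^d}|\hat f|^2\,d\mu\le B\,\|f\|_2^2,\quad f\in L^2(\Omega_\epsilon),
$$
hold for some $A,B,\epsilon>0$ exactly when two matrix Beurling densities of $\mu$ are positive and finite, and that these densities are the limits of the optimal bounds as $\epsilon\to0$. We give a short, self-contained proof. Both implications come from one identity, obtained by modulating $f$ about the center of each cube and averaging over the modulations. We then shorten the proof of their criterion for subgroups of $\R$, and exhibit an explicit discrete set whose limiting bounds equal $1$ for every choice of centers in $\R$.
\end{abstract}
\keywords{Fourier frame, Beurling density, sampling measure.}\\
\subjclass{Primary 42C15; Secondary 42A75.}

\section{Introduction}
For a bounded measurable set $E\subset\R^d$, we view the elements of $L^2(E)$ as functions on $\R^d$ vanishing off $E$, and we put
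$\hat f(\lambda)=\int f(x)\,e^{-2\pi i\lambda\cdot x}\,dx$.
Throughout, $\mu$ is a positive, locally finite Borel measure and $\|\cdot\|_\mu$ is the norm of $L^2(\mu)$. One calls $\mu$ an {\it $\mathcal F$-measure} for $L^2(E)$, with bounds $A,B>0$, if
\begin{equation}\label{frame}
A\,\|f\|_2^2\le\|\hat f\|_\mu^2\le B\,\|f\|_2^2,\quad f\in L^2(E),
\end{equation}
and a {\it $\mathcal B$-measure}, with bound $B$, if the second inequality holds. With $Q_h=[-h/2,h/2]^d$, the {\it Beurling densities} of $\mu$ are
$$
\D^-(\mu)=\liminf_{h\to\infty}\,\inf_{z\in\R^d}\frac{\mu(z+Q_h)}{h^d},\qquad
\D^+(\mu)=\limsup_{h\to\infty}\,\sup_{z\in\R^d}\frac{\mu(z+Q_h)}{h^d}.
$$

\medskip

For $\mu=\delta_\Lambda=\sum_{\lambda\in\Lambda}\delta_\lambda$, condition (\ref{frame}) defines the Fourier frames of Duffin and Schaeffer \cite{DS}, for which Landau \cite{Lan} found the necessary density conditions. General measures were studied by Ortega-Cerd\`a \cite{OC} and by Dutkay, Han and Weber \cite{DHW}. Gabardo and Lai \cite{GL} showed that on a small cube the densities also determine the bounds.

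\begin{theorem}[{\cite[Theorem 1]{GL}}]\label{one}
The measure $\mu$ is an $\mathcal F$-measure for $L^2(Q_\epsilon)$ for some $\epsilon>0$ if and only if $0<\D^-(\mu)\le\D^+(\mu)<\infty$. In that case, the optimal bounds satisfy $A_\epsilon\le\D^-(\mu)$ and $B_\epsilon\ge\D^+(\mu)$, and they converge to these densities as $\epsilon\to0$.
\end{theorem}

For several cubes the densities of $\mu$ are not enough, since $\delta_\Z$, for instance, does not distinguish a function from its integer translates. The main theorem of \cite{GL}, stated below as Theorem \ref{main}, covers $N$ cubes by means of matrix densities. Theorem \ref{one} is the case $N=1$. Our purpose is to give a simpler proof of the general theorem, for all $N$ and $d$ and with the same limiting constants.

\medskip

In \cite{GL}, necessity is deduced from the convolution inequalities of \cite{Ga}. For sufficiency, the frequency space is cut into cells, the Fourier transforms of the $N$ pieces of $f$ are frozen on each cell, and the main term is evaluated by Shannon's sampling theorem. The error is then controlled in three lemmas, using a Schwartz reproducing kernel and estimates for lattice sums.

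We do not discretize. In the formula $\hat f(\lambda)=\sum_j\hat f_j(\lambda)\,e^{-2\pi i x_j\cdot\lambda}$, we translate the slowly varying factors $\hat f_j$, leave the exponentials in place, and average over the translations. Tonelli's theorem evaluates the average exactly (Lemma \ref{identity}). The error needs no separate theory, because it is the very norm we are estimating, applied to a function much smaller than $f$, and so it can be absorbed (Lemma \ref{bounds}). The same identity gives necessity.

\medskip

These devices have predecessors. When $N=1$, our average amounts to convolving $\mu$ with a probability measure, an operation used for frame measures in \cite{DHW}. Bounding $\|\hat f\|_\mu$ by the mass of intervals is the large sieve method of Donoho and Logan \cite{DL}, and treating a small displacement of frequencies as a perturbation goes back at least to \cite{DS}. The closest recent result is that of Gagnaire \cite[Theorem 1.4]{Gag}, who builds on \cite{DL} and on Gr\"ochenig's use of the inequalities of Wirtinger and Bernstein \cite{Gr}. For $d=N=1$ it gives the sufficiency part of Theorem \ref{one}, with better constants than Lemma \ref{bounds}. That argument is scalar and uses the order of the real line. Weighted versions of Theorem \ref{one} appear in \cite{Ga2}. We know of no proof for general $N$ other than the one in \cite{GL}. None of these results is used below.

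\medskip

Section 2 defines the matrix densities, and Section 3 proves the main theorem, its Bessel version and the convergence of the optimal bounds. The remaining sections are applications. Section 4 recovers the criterion of \cite{GL} for bounds that are uniform over a subgroup of $\R$. Section 5 answers two questions of \cite{GL} about the whole group $\R$.

\section{Matrix densities and the mass of large cubes}
Fix distinct points $x_1,\dots,x_N\in\R^d$. In \cite{GL}, $\check\mu$ denotes the matrix of measures $e^{-2\pi i(x_j-x_k)\cdot\lambda}\,d\mu(\lambda)$. We need only its quadratic form, which at $\bv\in\C^N$ is the positive measure
$$
d\check\mu_\bv=|P_\bv|^2\,d\mu,\quad\text{where}\quad
P_\bv(\lambda)=\sum_{j=1}^N v_j\,e^{-2\pi i x_j\cdot\lambda}.
$$
The densities of $\check\mu$ are defined, with the Euclidean norm on $\C^N$, by
$$
\D_N^-(\check\mu)=\inf_{\|\bv\|=1}\D^-(\check\mu_\bv),\qquad
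\D_N^+(\check\mu)=\sup_{\|\bv\|=1}\D^+(\check\mu_\bv).
$$
Their counterparts at a fixed scale $h>0$ are
$$
a(h)=\inf_{\|\bv\|=1,\ z\in\R^d}\frac{\check\mu_\bv(z+Q_h)}{h^d},\qquad
b(h)=\sup_{\|\bv\|=1,\ z\in\R^d}\frac{\check\mu_\bv(z+Q_h)}{h^d}.
$$
The next lemma, a form of \cite[Lemma 9]{GL}, says that one scale serves for all $\bv$.

\begin{lemma}\label{scale}
If $\D_N^+(\check\mu)<\infty$, then
$$
\liminf_{h\to\infty}a(h)\ge\D_N^-(\check\mu)\quad\text{and}\quad\limsup_{h\to\infty}b(h)\le\D_N^+(\check\mu).
$$
\end{lemma}
\begin{proof}
Since $\mu=\check\mu_{(1,0,\dots,0)}$, we have $\D^+(\mu)<\infty$. Let $W$ be a finite $\delta$-net in the unit sphere of $\C^N$. For each unit vector $\bv$ there is $\bw\in W$ with $\big||P_\bv|^2-|P_\bw|^2\big|\le2N\delta$ on $\R^d$, because $|P_{\mathbf u}|\le\sqrt N\,\|\mathbf u\|$ for all $\mathbf u$. Hence
$$
b(h)\le\max_{\bw\in W}\,\sup_z\frac{\check\mu_\bw(z+Q_h)}{h^d}+2N\delta\,\sup_z\frac{\mu(z+Q_h)}{h^d},
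$$
and $\limsup b(h)\le\D_N^+(\check\mu)+2N\delta\,\D^+(\mu)$, as $W$ is finite. In the same way, $\liminf a(h)\ge\D_N^-(\check\mu)-2N\delta\,\D^+(\mu)$. Let $\delta\to0$.
\end{proof}

\section{Frame bounds on unions of small cubes}
Let $\Omega_\epsilon=\bigcup_{j=1}^N(x_j+Q_\epsilon)$, where $\epsilon>0$ is always small enough for the cubes to be disjoint. Write $f\in L^2(\Omega_\epsilon)$ as $\sum_jf_j(\cdot-x_j)$ with $f_j\in L^2(Q_\epsilon)$, and put $F=(\hat f_1,\dots,\hat f_N)$. By Plancherel's theorem,
\begin{equation}\label{planch}
\int_{\R^d}\|F(\xi)\|^2\,d\xi=\|f\|_2^2 .
\end{equation}
For $t\in\R^d$, define an isometry $U_t$ of $L^2(\Omega_\epsilon)$ by
$$
U_tf(x)=e^{-2\pi i\,t\cdot(x-x_j)}\,f(x),\quad x\in x_j+Q_\epsilon .
$$

\begin{lemma}\label{identity}
For $f\in L^2(\Omega_\epsilon)$ and $h>0$,
\begin{equation}\label{key}
\int_{Q_h}\|\widehat{U_tf}\|_\mu^2\,dt=\int_{\R^d}\check\mu_{F(\xi)}(\xi+Q_h)\,d\xi .
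\end{equation}
\end{lemma}
\begin{proof}
We have $\widehat{U_tf}(\lambda)=\sum_j\hat f_j(\lambda+t)\,e^{-2\pi ix_j\cdot\lambda}=P_{F(\lambda+t)}(\lambda)$. Substitute $\xi=\lambda+t$. By Tonelli's theorem, both sides of (\ref{key}) equal
\[
\iint_{\xi-\lambda\in Q_h}|P_{F(\xi)}(\lambda)|^2\,d\xi\,d\mu(\lambda).\qedhere
\]
\end{proof}

\begin{lemma}\label{bounds}
Suppose that $b(h)<\infty$ and $\eta:=\pi dh\epsilon/2<1$. Then every $f\in L^2(\Omega_\epsilon)$ with $\|f\|_2=1$ satisfies
$$
\sqrt{a(h)}-\frac{\eta}{1-\eta}\sqrt{b(h)}\ \le\ \|\hat f\|_\mu\ \le\ \frac{\sqrt{b(h)}}{1-\eta}.
$$
\end{lemma}
\begin{proof}
Let $M$ be the supremum of $\|\hat f\|_\mu$ over such $f$, and assume first that $M<\infty$. For $t\in Q_h$ and $y\in Q_\epsilon$ we have $|e^{-2\pi it\cdot y}-1|\le2\pi|t\cdot y|\le\eta$. Thus $\|U_tf-f\|_2\le\eta$, and the triangle inequality gives
$$
\Big|\,\|\widehat{U_tf}\|_\mu-\|\hat f\|_\mu\Big|\le\eta M,\quad t\in Q_h .
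$$
By (\ref{key}) and (\ref{planch}), the mean of $\|\widehat{U_tf}\|_\mu^2$ over $t\in Q_h$ lies between $a(h)$ and $b(h)$. Therefore
\begin{equation}\label{absorb}
\sqrt{a(h)}-\eta M\le\|\hat f\|_\mu\le\sqrt{b(h)}+\eta M .
\end{equation}
Taking the supremum over $f$ gives $M\le\sqrt{b(h)}/(1-\eta)$. Inserting this in (\ref{absorb}) yields both inequalities.

To see that $M$ is finite, restrict $\mu$ to $Q_R$. This does not increase $b(h)$, and it makes $M$ finite since $|\hat f|\le|\Omega_\epsilon|^{1/2}$. So $\int_{Q_R}|\hat f|^2\,d\mu\le b(h)/(1-\eta)^2$ by the case just treated, and we let $R\to\infty$.
\end{proof}

We can now prove the theorem of Gabardo and Lai.

\begin{theorem}[{\cite[Theorem 14]{GL}}]\label{main}
For a positive, locally finite Borel measure $\mu$ on $\R^d$ and distinct points $x_1,\dots,x_N\in\R^d$, the following conditions are equivalent.
\begin{enumerate}[(a)]
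\item For some $A,B>0$ and some $\epsilon>0$ for which the cubes $x_j+Q_\epsilon$ are disjoint,
\begin{equation}\label{AB}
A\,\|f\|_2^2\le\int_{\R^d}|\hat f|^2\,d\mu\le B\,\|f\|_2^2,\quad f\in L^2(\Omega_\epsilon).
\end{equation}
\item $0<\D_N^-(\check\mu)\le\D_N^+(\check\mu)<\infty$.
\end{enumerate}
Any constants in (a) satisfy $A\le\D_N^-(\check\mu)\le\D_N^+(\check\mu)\le B$. Under (b), if $0<\rho<\D_N^-(\check\mu)$, then (\ref{AB}) holds for all small $\epsilon$ with $A=\D_N^-(\check\mu)-\rho$ and $B=\D_N^+(\check\mu)+\rho$.\footnote{The last constant is misprinted as $\D_N^-(\check\mu)+\rho$ in the statements of \cite[Theorems 14 and 15]{GL}.}
\end{theorem}
\begin{proof}
It suffices to prove two assertions, in which $A\le0$ is allowed.

\medskip
\noindent(I) {\it If $\D_N^+(\check\mu)<\infty$ and $\rho>0$, then (\ref{AB}) holds for all small $\epsilon$ with $A=\D_N^-(\check\mu)-\rho$ and $B=\D_N^+(\check\mu)+\rho$.}

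By Lemma \ref{scale}, we can fix $h$ with $a(h)>A$ and $b(h)<B$. As $\epsilon\to0$, the two bounds in Lemma \ref{bounds} tend to $\sqrt{a(h)}$ and $\sqrt{b(h)}$. This proves (I).

\medskip
\noindent(II) {\it If (\ref{AB}) holds, then $A\le\D_N^-(\check\mu)$ and $\D_N^+(\check\mu)\le B$.}

Fix a unit vector $\bv$, put $\nu=\check\mu_\bv$, and take $g\in L^2(Q_\epsilon)$ with $\|g\|_2=1$. For $z\in\R^d$, choose $f_j(y)=v_j\,e^{2\pi iz\cdot y}g(y)$, so that $\|f\|_2=1$ and $F(\xi)=\hat g(\xi-z)\,\bv$. Applying (\ref{AB}) to each $U_tf$ in (\ref{key}), we get
$$
A\,h^d\le\int_{\R^d}|\hat g(\xi)|^2\,\nu(z+\xi+Q_h)\,d\xi\le B\,h^d .
$$
Take $r$ so large that $\theta:=\int_{\R^d\setminus Q_r}|\hat g|^2<1$. If $h>r$ and $\xi\in Q_r$, then $Q_{h-r}\subset\xi+Q_h\subset Q_{h+r}$. Hence
$$
(1-\theta)\,\nu(z+Q_{h-r})\le B\,h^d\quad\text{and}\quad
A\,h^d\le\nu(z+Q_{h+r})+\theta\,\sup_{y}\nu(y+Q_h)
$$
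for every $z$. Dividing by $h^d$ and letting $h\to\infty$, we find
$$
(1-\theta)\,\D^+(\nu)\le B\quad\text{and}\quad A\le\D^-(\nu)+\theta\,\D^+(\nu).
$$
Since $\theta\to0$ as $r\to\infty$, we obtain $\D^+(\nu)\le B$ and then $A\le\D^-(\nu)$. As $\bv$ was arbitrary, (II) follows.
\end{proof}

Assertions (I) and (II) do not require a positive lower bound, so they also contain \cite[Theorem 15 and Corollary 16]{GL}.

\begin{corollary}\label{limits}
The measure $\mu$ is a $\mathcal B$-measure for $L^2(\Omega_\epsilon)$ for some $\epsilon$ if and only if $\D_N^+(\check\mu)<\infty$. In that case, the optimal constants in (\ref{AB}) satisfy $0\le A_\epsilon\le\D_N^-(\check\mu)$, $B_\epsilon\ge\D_N^+(\check\mu)$ and
$$
\lim_{\epsilon\to0}A_\epsilon=\D_N^-(\check\mu),\qquad\lim_{\epsilon\to0}B_\epsilon=\D_N^+(\check\mu).
$$
\end{corollary}

The same statements hold for balls, since a ball lies between two concentric cubes of comparable size.

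\section{Bounds that are uniform over a subgroup of $\R$}
Let $d=1$, let $G$ be a subgroup of $\R$ and let $0\le A\le B<\infty$. Following \cite{GL}, write $\mu\in\mathcal F(G,A,B)$ if, for all distinct $x_1,\dots,x_N\in G$ and all $\delta>0$, the inequalities (\ref{AB}) hold for some $\epsilon$ with the constants $A-\delta$ and $B+\delta$. The case $A=0$ is the class called $\mathcal B(G,B)$ there. By (I) and (II), $\mu\in\mathcal F(G,A,B)$ if and only if
\begin{equation}\label{poly}
A\,\|\bv\|^2\le\D^-(|P_\bv|^2\mu)\le\D^+(|P_\bv|^2\mu)\le B\,\|\bv\|^2
\end{equation}
for all such points and all $\bv\in\C^N$. The geometric form of this condition is obtained in \cite{GL} through weak-$*$ limits of measures on $\R^s$. The classical squeezing argument behind Weyl's criterion \cite{W} gives it directly.

\begin{theorem}[{\cite[Theorem 23]{GL}}]\label{group}
Let $G=a_1\Z+\dots+a_s\Z$, where $a_1,\dots,a_s>0$ are linearly independent over $\mathbb Q$, and let $p(\lambda)=(a_1\lambda,\dots,a_s\lambda)\bmod 1$. Then $\mu\in\mathcal F(G,A,B)$ if and only if, for every product of intervals $I\subset[0,1)^s$,
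\begin{equation}\label{box}
A\,|I|\le\D^-(\mu|_{p^{-1}(I)})\le\D^+(\mu|_{p^{-1}(I)})\le B\,|I| .
\end{equation}
\end{theorem}
\begin{proof}
Either condition implies $\D^+(\mu)\le B$, so we assume this. Call a bounded Borel function $\phi\ge0$ on $\R^s/\Z^s$ {\it good} if both densities of $(\phi\circ p)\,\mu$ lie between $A\int\phi$ and $B\int\phi$. Nonnegative linear combinations of good functions are good, because $\D^-$ is superadditive and $\D^+$ is subadditive. Uniform limits of good functions are good, because $\D^+(\mu)<\infty$. By monotonicity, $\phi$ is good if there are good functions $\phi_1\le\phi\le\phi_2$ with $\int(\phi_2-\phi_1)$ arbitrarily small.

By the independence of the $a_k$, the polynomials $P_\bv$ with frequencies in $G$ are exactly the functions $T\circ p$, where $T$ is a trigonometric polynomial on $\R^s/\Z^s$, and $\|\bv\|^2=\int|T|^2$. So (\ref{poly}) says that every $|T|^2$ is good. Approximating $\sqrt\phi$ uniformly by such $T$, we see that this holds if and only if every continuous $\phi\ge0$ is good. Condition (\ref{box}) says that every $\chi_I$ is good. The two are equivalent, since $\chi_I$ can be squeezed between nonnegative continuous functions, and a continuous $\phi\ge0$ is a uniform limit of nonnegative combinations of the $\chi_I$.
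\end{proof}

\section{An explicit discrete measure in $\mathcal F(\R,1,1)$}
Gabardo and Lai \cite[Theorem 31]{GL} obtained a discrete set $\Lambda$ with $\delta_\Lambda\in\mathcal F(\R,A,B)$ for some $0<A<B$. They used a theorem of Nitzan, Olevskii and Ulanovskii \cite{NOU}, which rests on the solution of the Kadison--Singer problem. They asked for a deterministic example, and whether $A=B$ is possible. Criterion (\ref{poly}) and Weyl's differencing method \cite{W} settle both questions. Write $\{u\}$ for the fractional part of $u$, and $e(u)=e^{2\pi iu}$.

\begin{theorem}
Let $\alpha$ be irrational and let $\Lambda$ consist of the points $\lambda_n=n+\{\alpha n^2\}$, $n\in\Z$. Then $\delta_\Lambda\in\mathcal F(\R,1,1)$.
\end{theorem}
\begin{proof}
Let $\mathbb E$ denote the mean over $m<n\le m+K$. All limits are taken as $K\to\infty$ and are uniform in $m\in\Z$. Each interval $[n,n+1)$ contains exactly one point of $\Lambda$. Expanding $|P_\bv|^2$ in (\ref{poly}), we see that it suffices to prove $\mathbb E\,e(x\lambda_n)\to0$ for each real $x\ne0$.

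For irrational $\beta$ and real $x$, expanding the square and summing geometric progressions gives
$$
\big|\mathbb E\,e(\beta n^2+xn)\big|^2\le\frac1K\sum_{|l|<K}\min\Big(1,\frac1{K\,|\sin2\pi\beta l|}\Big)\to0,
$$
where the limit follows from the equidistribution of $\beta l$ modulo $1$. Hence
\begin{equation}\label{weyl}
\mathbb E\Big[e(xn)\Big(w(\alpha n^2)-\int_0^1w\Big)\Big]\to0
\end{equation}
for every real $x$ and every $1$-periodic trigonometric polynomial $w$. This extends to all $1$-periodic Riemann integrable $w$. Indeed, choose trigonometric polynomials $T,S$ with $|w-T|\le S$ and $\int_0^1S$ as small as we wish. Replacing $w$ by $T$ changes the left side of (\ref{weyl}) by at most $\mathbb E\,S(\alpha n^2)+\int_0^1S$, which tends to $2\int_0^1S$.

Now take $w(u)=e(x\{u\})$ in (\ref{weyl}). We get
$$
\mathbb E\,e(x\lambda_n)=\Big(\int_0^1e(xu)\,du\Big)\,\mathbb E\,e(xn)+o(1).
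$$
The first factor vanishes if $x\in\Z\setminus\{0\}$, and the second tends to $0$ if $x\notin\Z$.
\end{proof}

\end{document}
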